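\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Series that are both normal and continued fraction normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
The Stoneham number $\sum_{k\ge1}2^{-k}3^{-2^k}$ is normal to base $3$, but the statistics of its continued fraction are unknown. We show that slowing down the first factor, as in
\[
\sum_{k=1}^\infty \frac{1}{2^{\lfloor\sqrt k\rfloor}\,3^{2^k}},
\]
gives a number that is normal to base $3$, is continued fraction normal, and obeys the laws of Khinchin and L\'evy. We give such a series for every base. For odd bases we obtain values of a Mahler function for which all four statements hold with a power saving.
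\end{abstract}

\maketitle

\section{Introduction}

Let $b\ge2$ be an integer. A real number $x$ is normal to base $b$ when the discrepancy
\[
\Delta_b(N;x)=\sup_I\left|\frac{\#\{0\le n<N:\{b^nx\}\in I\}}{N}-|I|\right|
\]
tends to $0$, where $I$ runs over the subintervals of $[0,1]$. Simple examples come from two sources. One is concatenation, which goes back to Champernowne \cite{Champernowne}. The other is a family of rapidly convergent series: for coprime $b,c\ge2$, the number
\begin{equation}\label{eq:stoneham}
\sum_{k=1}^\infty\frac{1}{c^k\,b^{c^k}}
\end{equation}
is normal to base $b$. Stoneham \cite{Stoneham} proved the first cases of this, and the general case can be found in the work of Bailey and Crandall \cite{BC}.

The same questions can be asked about continued fractions. For irrational $x$, let $a_1,a_2,\dots$ be the continued fraction digits and let $q_n$ be the denominator of the $n$th convergent. Let $Tx=\{1/x\}$ be the Gauss map and let $d\mu=dx/((1+x)\log2)$ be the Gauss measure. We call $x$ continued fraction normal, or CF-normal, when
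\[
\Delta_{\rm CF}(N;x)=\sup_I\left|\frac{\#\{0\le n<N:T^n\{x\}\in I\}}{N}-\mu(I)\right|
\]
tends to $0$. Almost every $x$ is CF-normal. Almost every $x$ also obeys the laws of L\'evy and Khinchin,
\[
\frac{\log q_N}{N}\to\beta=\frac{\pi^2}{12\log2},\qquad (a_1a_2\cdots a_N)^{1/N}\to K_0=2.685\ldots.
\]

Concatenation has been carried over to this setting. Postnikov and Pyateckii \cite{PP} concatenated long strings with good statistics, and Adler, Keane, and Smorodinsky \cite{AKS} concatenated the expansions of all the rationals in $(0,1)$. Vandehey \cite{Vandehey} showed that much thinner sets of rationals suffice, among them the ratios of primes; see also \cite{DKMS}.

We know of no published counterpart of \eqref{eq:stoneham}. The lacunary series whose continued fractions have been determined are far from typical. For instance, Kmo\v sek \cite{Kmosek} and Shallit \cite{Shallit} found that $\sum b^{-2^k}$ has bounded digits. The closest earlier work is that of Korobov \cite{Korobov}, who gave series that are normal to base $b$ and computed their continued fractions. These expansions too follow a rigid pattern.

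Having both kinds of normality at once is harder, since prescribing one expansion of a number usually gives up all control of the other. The problem of constructing such a number was raised by Queff\'elec \cite{Queffelec} and Bugeaud \cite[Problem 10.49]{Bugeaud}. Scheerer \cite{Scheerer} and Becher and Yuhjtman \cite{BY} solved it, for all bases at once, with algorithms that search for a suitable subinterval at each stage. These algorithms do not give a formula for the number.

In this paper we show that, for any one base, a series of the same type as \eqref{eq:stoneham} has both properties, and also obeys the laws of L\'evy and Khinchin.

Let $0=m_0\le m_1\le m_2\le\cdots$ be an unbounded sequence of integers with $m_{k+1}-m_k\le1$. We call $\{k:m_k=j\}$ the $j$th \emph{block} and write $L_j$ for its length. For $N\ge1$ we put $M(N)=m_{\lfloor\log_2N\rfloor}$.

\begin{thm}\label{thm:main}
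There is an absolute constant $L^*\ge4$, and for each odd prime $p$ a constant $A(p)\ge1$, such that the following holds. Let $b\ge2$, let $p\nmid b$ be prime, let $e_k=\pm1$ be arbitrary signs, and put
\[
\alpha=\sum_{k=1}^\infty\frac{e_k}{p^{m_k}\,b^{2^k}}.
\]
Suppose that either
\begin{enumerate}
\item[(A)] $p=2$ and $L_j\ge L^*$ for all large $j$; or
\item[(B)] $p$ is odd and $L_j\ge j^{A(p)}$ for all large $j$.
\end{enumerate}
Then $\alpha$ is irrational, and for some $c>0$ each of the quantities
\begin{equation}\label{eq:three}
\Delta_{\rm CF}(N;\alpha),\qquad \frac{\log q_N}{N}-\beta,\qquad (a_1a_2\cdots a_N)^{1/N}-K_0
\end{equation}
is $O(2^{-cM(N)})$.

Suppose further that for all large $k$ the prime $p$ occurs with exponent at least $m_k/2$ in the reduced denominator of the $k$th partial sum. Then $\Delta_b(N;\alpha)=O(2^{-cM(N)})$ as well.
\end{thm}

The error term is strongest when the blocks have constant length.

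\begin{cor}\label{cor:mahler}
Let $b\ge3$ be odd, let $L\ge L^*$ be an integer, and let
\[
\alpha=\sum_{k=1}^\infty\frac{1}{2^{\lfloor k/L\rfloor}\,b^{2^k}}.
\]
Then $\Delta_b(N;\alpha)$ and the three quantities in \eqref{eq:three} are all $O(N^{-\theta})$ for some $\theta>0$.
\end{cor}

This number is $F(1/b)-1/b$, where $F$ is the power series that solves the Mahler equation
\[
F(z)=z+z^2+z^4+\dots+z^{2^{L-1}}+\tfrac12F\big(z^{2^L}\big).
\]
The constant $L^*$ is effective, but we have not computed it. Letting the blocks grow gives examples with no unspecified constants.

\begin{cor}\label{cor:explicit}
Each of the following numbers is normal to base $b$, is CF-normal, and obeys the laws of L\'evy and Khinchin:
\begin{enumerate}
\item $\sum_{k\ge1}2^{-\lfloor\sqrt k\rfloor}b^{-2^k}$, where $b\ge3$ is odd;
\item $\sum_{k\ge1}e_k\,p^{-\lfloor\log_2k\rfloor}b^{-2^k}$, where $p$ is an odd prime dividing $b^2-1$, and where $e_k=1$ if $k$ is odd or a power of $2$ and $e_k=-1$ otherwise.
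\end{enumerate}
\end{cor}

Every base $b\ge2$ is covered by one of the two cases. For $b=2$ and $b=10$ one takes $p=3$.

The proof never computes the continued fraction of $\alpha$. We follow the geodesic that ends at $\alpha$ on the modular surface. Each new term of the series roughly doubles the length of the known part of this geodesic, and the new half is close to the image of the old half under a parabolic matrix $W_k$. This is a geometric form of the folding lemma (see \cite{vdPS}). For $\sum b^{-2^k}$ the matrices $W_k$ are integral, so the geodesic keeps retracing itself. For our series they have powers of $p$ in their denominators. An average along the geodesic then becomes an average over a random walk on the tree of $p$-power Hecke neighbors. Long blocks make this walk nearly radial, and radial averages equidistribute because Hecke operators have a spectral gap.

Hecke neighbors were applied to continued fraction statistics by Aka and Shapira \cite{AS}; see also \cite{AG}. Khalil and Luethi \cite{KL} used spectral gaps of $S$-arithmetic random walks to study almost every point of a fractal. The idea of letting strong expansion in a compact group outweigh a small noncompact step is taken from Bourgain \cite{Bourgain}. In our setting nothing is chosen at random, and the walk comes from the structure of a single number.

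One natural case is left open: is the Stoneham number itself, the case $L=1$ of Corollary \ref{cor:mahler}, CF-normal? Our method does not reach it, because there the walk has at most $2^k$ outcomes in a ball with about $4^k$ vertices. We also prove nothing about normality to bases that are multiplicatively independent of $b$.

We write $f\ll g$ or $f=O(g)$ when $|f|\le Cg$ for some constant $C$, and $f\asymp g$ when $f\ll g\ll f$. Unless it is called absolute, a constant may depend on $b$, $p$, and the sequences $(m_k)$ and $(e_k)$.

\section{Spectral results}\label{sec:spectral}

Throughout Sections \ref{sec:spectral}--\ref{sec:main} we assume (A) or (B). In this section we set up the walk and show that it equidistributes.

Let $G$ be the group of real $2\times2$ matrices of positive determinant, modulo scalars. Let $\Gamma$ be the image of $\SL_2(\Z)$ in $G$, and give $X=\Gamma\backslash G$ its invariant probability measure. We use the matrices
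\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $D=a(p)$. Fix a left-invariant Riemannian metric on $G$. For a function $f$ on $X$, which we also regard as a function on $G$, let $\|f\|$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$.

For $g\in G$, scaled to have determinant $1$, let $\hgt(g)$ be the reciprocal of the length of a shortest nonzero vector in the lattice $\Z^2g$. We have $\hgt(g)\gg1$, and the injectivity radius of $X$ at $\Gamma g$ is $\gg\hgt(g)^{-2}$.

Let $\Lambda<G$ consist of the elements represented by a primitive integer matrix whose determinant is a power $p^r$, and write $|\lambda|=r$ for such an element. Then $|\lambda\lambda'|\le|\lambda|+|\lambda'|$. Since $\Z^2\lambda\subset\Z^2$ for the integral representative, we also have
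\begin{equation}\label{eq:ht}
\hgt(\lambda g)\le p^{|\lambda|/2}\hgt(g).
\end{equation}
With the distance $d(\Gamma\lambda,\Gamma\lambda')=|\lambda'\lambda^{-1}|$, the set $\Gamma\backslash\Lambda$ is the vertex set of a $(p+1)$-regular tree, on which $\Lambda$ acts from the right by isometries \cite[Chapter II]{Serre}. The group $\Gamma$ fixes the root $o=\Gamma$ and is transitive on the sphere $S_r$ of radius $r$ about $o$. We have $p^r\le\#S_r\le2p^r$. The principal congruence subgroup $\Gamma(p^\ell)$ fixes every vertex within distance $\ell$ of $o$.

By a \emph{measure} we mean a finitely supported signed measure on the vertices. We use the $\ell^1$ and $\ell^2$ norms on measures, and we write all operators on the right, so that $\nu\lambda$ is the image of $\nu$ under $\lambda$. A measure has \emph{level $\ell$} if it is fixed by $\Gamma(p^\ell)$. Let $\mathbf 1_v$ be the unit mass at $v$, and let $\sigma_r(v)$ be the uniform probability measure on the sphere of radius $r$ about $v$. The operator
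\[
\nu\Pi=\sum_{r\ge0}\nu(S_r)\,\sigma_r(o)
\]
is the orthogonal projection onto the $\Gamma$-invariant measures. If $\nu$ has level $\ell$, then $\nu\Pi$ is the average of $\nu\gamma$ over $\gamma\in\Gamma(p^\ell)\backslash\Gamma$. For a function $f$ on $X$ and for $g\in G$ we put
\[
\nu[f,g]=\sum_v\nu(v)f(vg).
\]

We now bring in the series. Put
\[
\delta_k=e_kp^{-m_k}b^{-2^k},\qquad x_k=\delta_1+\dots+\delta_k,\qquad x_0=0,
\]
and for $k\ge1$ let
\[
W_k=u(x_{k-1})\,\bar u(1/\delta_k)\,u(-x_{k-1}).
\]
This is the parabolic element that fixes $x_{k-1}$ and sends $\infty$ to $x_k$. With $y_k=p^{m_k}x_{k-1}$, its conjugate $V_k=D^{m_k}W_kD^{-m_k}$ is
\begin{equation}\label{eq:V}
V_k=u(y_k)\,\bar u\big(e_kb^{2^k}\big)\,u(-y_k)=I+e_kb^{2^k}\begin{pmatrix}y_k&-y_k^2\\1&-y_k\end{pmatrix}.
\end{equation}
Since $b^{2^{k-1}}y_k$ is an integer, $V_k\in\SL_2(\Z)$. So for $k\ge k'$ and any exponents $\epsilon_{k'},\dots,\epsilon_k\in\{0,1\}$, we have
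\begin{equation}\label{eq:product}
W_k^{\epsilon_k}W_{k-1}^{\epsilon_{k-1}}\cdots W_{k'}^{\epsilon_{k'}}=D^{-m_k}\lambda D^{m_{k'}}\quad\text{with }|\lambda|\le m_k-m_{k'}.
\end{equation}

Fix a sign $\varsigma=\pm1$. Our goal in this section is the following estimate.

\begin{prop}\label{prop:walk}
There is a constant $c_1>0$ with the following property. Let $k$ be large, let $m=m_{k-1}$, and let $1\le i\le c_1m$. Let $v$ be a vertex with
\begin{equation}\label{eq:start}
d(o,vD^{-m})\le 5m/4,
\end{equation}
and put
\[
\nu=\mathbf 1_v\,\frac{1+\varsigma W_{k-1}}2\cdot\frac{1+\varsigma W_{k-2}}2\cdots\frac{1+\varsigma W_i}2 .
\]
Then for all $g\in G$ and all $f$ with $\int_Xf=0$ and $\|f\|\le1$, we have
\[
\nu[f,g]\ll2^{-i}+\hgt(g)^2\,2^{-c_1m}.
\]
\end{prop}

We need two lemmas. The first says that large spheres equidistribute.

\begin{lem}\label{lem:hecke}
If $\int_Xf=0$ and $\|f\|\le1$, then
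\[
\sigma_r(v)[f,g]\ll p^{d(o,v)}\hgt(g)^2\,p^{-r/13}.
\]
\end{lem}

\begin{proof}
The function $f_r(g)=\sigma_r(o)[f,g]$ on $X$ is the image of $f$ under the averaging Hecke operator of the double coset $\Gamma D^r\Gamma$. On the functions of mean zero in $L^2(X)$, this operator has norm $O_\epsilon(p^{(-1/4+\epsilon)r})$; see \cite[Theorem 1.1]{COU}. Hence $\int_X|f_r|^2\ll p^{-2r/5}$. As $f_r$ is an average of left translates of $f$, we also have $\|f_r\|\le1$.

Suppose that $|f_r(g)|=\eta$. Then $|f_r|\ge\eta/2$ on the ball of radius $\eta/2$ about $\Gamma g$, and this ball has measure $\gg(\eta\hgt(g)^{-2})^3$. So $\eta^5\ll\hgt(g)^6p^{-2r/5}$, which gives $f_r(g)\ll\hgt(g)^2p^{-r/13}$. Since $\sigma_r(v)[f,g]=f_r(vg)$, the lemma follows from \eqref{eq:ht}.
\end{proof}

The second lemma says that one block almost removes the nonradial part of a measure. Let $P_j$ be the product of the operators $(1+\varsigma V_k)/2$ over the $j$th block, in decreasing order of $k$.

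\begin{lem}\label{lem:gap}
The constants $L^*$ and $A(p)$ can be chosen so that the following holds for all large $j$. If $\nu$ has level $2j$ and $\nu\Pi=0$, then $\|\nu P_j\|_2\le p^{-10}\|\nu\|_2$.
\end{lem}

\begin{proof}
The measures in question form a $\Gamma$-invariant space $H$. Let $k$ and $k+1$ lie in the $j$th block, so that $y_{k+1}=y_k+e_kb^{-2^k}$. For a unit vector $\nu\in H$, put
\[
\epsilon=\max\big(\|\nu-\varsigma\nu V_k\|_2,\ \|\nu-\varsigma\nu V_{k+1}\|_2\big).
\]
We claim that $\epsilon\ge\kappa_j$, where $\kappa_j$ is a positive absolute constant in case (A), and where $\kappa_j\gg j^{-d_0}$ for some $d_0=d_0(p)$ in case (B).

In case (A) we use Selberg's theorem \cite{Selberg} in the following form (see \cite[Chapter 4]{Lubotzky}). There is an absolute $\kappa>0$ such that, in any unitary representation of a group $\SL_2(\Z/q\Z)$ without nonzero invariant vectors, each unit vector is moved a distance at least $\kappa$ by $u(1)$ or by $\bar u(1)$.

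Let $\chi$ be the character of $\SL_2(\Z/2\Z)\cong S_3$ with $\chi(u(1))=\chi(\bar u(1))=\varsigma$. Then $\nu\mapsto\chi(\gamma)\nu\gamma$ is a representation of $\SL_2(\Z/2^{2j}\Z)$ on $H$, and it has no nonzero invariant vector. For $\varsigma=1$ this is the condition $\nu\Pi=0$. For $\varsigma=-1$, an invariant vector vanishes at each vertex $oD^r$, because $u(1)$ fixes that vertex, and so it vanishes on all of $S_r$.

Since $L^*\ge4$ and $j$ is large, we have $k\ge2j$, and hence $b^{2^k}\equiv1\pmod{2^{2j}}$. Let $y$ be an integer congruent to $y_k$ modulo $2^{2j}$, and let $e=e_k$. By \eqref{eq:V},
\[
u(-y)V_ku(y)\equiv\bar u(e),\qquad u(-y)V_{k+1}u(y)\equiv u(e)\bar u(\pm1)u(-e)\pmod{2^{2j}}.
\]
The identity $u(e)\bar u(-e)u(-e)=\bar u(e)u(e)\bar u(-e)$ shows that $u(e)$ is a word of length three in these two matrices and their inverses. So, in the twisted representation, $u(1)$ and $\bar u(1)$ move the unit vector $\nu u(y)$ by at most $3\epsilon$. Thus $\epsilon\ge\kappa/3$.

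In case (B) we use Dinai's theorem \cite{Dinai}: for an odd prime $p$ there is a $d_0$ such that $\SL_2(\Z/p^\ell\Z)$ has diameter $O_p(\ell^{d_0})$ with respect to every generating set. Modulo $p^{2j}$, the column vectors $(y_k,1)$ and $(y_{k+1},1)$ form a basis. In this basis $V_k^2$ and $V_{k+1}^2$ are an upper and a lower unipotent matrix whose off-diagonal entries are units. They therefore generate $\SL_2(\Z/p^{2j}\Z)$. Each of them moves $\nu$ by at most $2\epsilon$, so $\|\nu-\nu\gamma\|_2\ll j^{d_0}\epsilon$ for all $\gamma\in\Gamma$. Averaging over $\gamma$ and using $\nu\Pi=0$ gives $1\ll j^{d_0}\epsilon$. This proves the claim.

Now let $\nu'=\nu(1+\varsigma V_{k+1})/2$ and $\nu''=\nu'(1+\varsigma V_k)/2$, and write $\|\nu''\|_2^2=1-\eta^2$ with $\eta\ge0$. The parallelogram law gives
\[
\|\nu-\varsigma\nu V_{k+1}\|_2^2+\|\nu'-\varsigma\nu'V_k\|_2^2=4\eta^2 .
\]
In particular $\|\nu-\nu'\|_2\le\eta$, and it follows that $\epsilon\le4\eta$. Thus two consecutive factors of $P_j$ have norm at most $(1-\kappa_j^2/16)^{1/2}$ on $H$. The block contains $\lfloor L_j/2\rfloor$ disjoint pairs of consecutive factors. So it suffices to take $L^*$ large and $A(p)=2d_0+1$.
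\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
We will take $c_1<1/10$. Put $m'=m_i$, so that $m'\le i$. In this proof, $P_m$ and $P_{m'}$ include only the factors whose index lies between $i$ and $k-1$; each still has at least one factor. The blocks with $m'<j<m$ are complete, so Lemma \ref{lem:gap} applies to all but $O(1)$ of them. We have
\[
\nu D^{-m'}=\nu_mP_mDP_{m-1}D\cdots DP_{m'},\qquad\text{where }\nu_m=\mathbf 1_{vD^{-m}}.
\]
Define $\nu_{j-1}=\nu_jP_jD$. Then $\|\nu_j\|_1\le1$ for all $j$.

Write $P_j=\varkappa\Pi+R_j$, where $\varkappa=(1+\varsigma)/2$ and $R_j=(1-\Pi)P_j$. Both $P_j$ and $R_j$ have norm at most $1$ on $\ell^2$. When Lemma \ref{lem:gap} applies, $R_j$ has norm at most $p^{-10}$ on measures of level $2j$. Expanding the product and sorting by the last occurrence of $\Pi$, we get
\begin{equation}\label{eq:expand}
\nu D^{-m'}=\rho+\varkappa\sum_{s=m'}^m\ \sum_{r\ge0}\nu_s(S_r)\,\rho_{s,r},
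\end{equation}
where
\[
\rho=\nu_mR_m(DR_{m-1})\cdots(DR_{m'}),\qquad
\rho_{s,r}=\sigma_r(o)(DR_{s-1})\cdots(DR_{m'}).
\]
We estimate the contributions to $\nu[f,g]$ in three parts.

\emph{The term $\rho$.} By \eqref{eq:start}, the measure to which $R_j$ is applied is supported within distance $9m/4-j$ of $o$. It therefore has level $2j$ when $j\ge3m/4$. Using these blocks, we find $\|\rho\|_2\ll p^{-10m/4}$. The support of $\rho$ has $O(p^{9m/4})$ vertices, so Cauchy--Schwarz gives $\|\rho\|_1\ll p^{-m}\le2^{-i}$.

\emph{The terms with $s>4i$.} An element of $\Lambda$ maps spheres to spheres of the same radius. The element $D$ changes the distance from the center to $o$ by $1$, and elements of $\Gamma$ do not change it. So, in the product defining $\rho_{s,r}$, the measure to which $R_j$ is applied is a linear combination of measures $\sigma_r(v')$ with $d(o,v')\le s-j$. Such a combination has level $s-j$, whatever the value of $r$. Hence it has level $2j$ when $s/3\le j<s$. These blocks are complete, since $s/3>i\ge m'$. It follows that
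\[
\|\rho_{s,r}\|_2\ll p^{-r/2}p^{-20s/3}.
\]
The support of $\rho_{s,r}$ has $O(p^{r+s})$ vertices, so $\|\rho_{s,r}\|_1\ll p^{-s}$. Since $\sum_r|\nu_s(S_r)|\le1$, these terms contribute $O(p^{-4i})$.

\emph{The terms with $s\le4i$.} We first show that $\nu_s$ has little mass near $o$. For a radial measure, applying $D$ and then $\Pi$ is one step of the simple random walk on the tree. By Kesten's theorem \cite{Kesten}, the operator $\Pi D\Pi$ therefore has norm at most $2\sqrt p/(p+1)$ on $\ell^2$.

Suppose that $3m/4+1\le j<m$. As in the first part, $\nu_j$ has level $2j$ and $\nu_{j-1}$ has level $2(j-1)$. From the identity
\[
\nu_{j-1}P_{j-1}=\varkappa\,\nu_j\Pi D\Pi+\varkappa\,\nu_jR_jD\Pi+\nu_{j-1}R_{j-1}
\]
we obtain
\[
\|\nu_{j-2}\|_2\le\left(\frac{2\sqrt p}{p+1}+2p^{-10}\right)\|\nu_j\|_2\le0.95\,\|\nu_j\|_2 .
\]
Since $s<m/2$, this gives $\|\nu_s\|_2\ll0.95^{m/8}$. Define $r_0$ by $p^{r_0/2}=0.95^{-m/16}$. By Cauchy--Schwarz,
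\[
\sum_{r\le r_0}|\nu_s(S_r)|\ll0.95^{m/16}.
\]

Each $R_j=P_j-\Pi P_j$ acts as a difference of two signed averages of elements of $\Gamma$. So $\rho_{s,r}D^{m'}$ is a linear combination of measures $\sigma_r(v')$ with $d(o,v')\le s$, and the absolute values of its coefficients sum to at most $2^s$. We bound the contribution of each sphere trivially when $r\le r_0$, and by Lemma \ref{lem:hecke} when $r>r_0$. The terms with $s\le4i$ thus contribute
\[
\ll\sum_{s\le4i}2^s\left(0.95^{m/16}+p^s\hgt(g)^2p^{-r_0/13}\right)\ll(2p)^{4i}\hgt(g)^2\,2^{-c_0m}
\]
for an absolute constant $c_0>0$. As $i\le c_1m$, this is $O(\hgt(g)^22^{-c_1m})$ once $c_1$ is small enough.
\end{proof}

\section{To equidistribution of the geodesic}

Let $\varphi(t)=u(\alpha)a(e^{-t})$. This is the unit speed geodesic from $\infty$ to $\alpha$.

\begin{prop}\label{prop:geodesic}
There is a constant $c_2>0$ such that, for every bounded Lipschitz function $f$ on $X$ and every $Y\ge1$,
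\[
\frac1Y\int_0^Yf(\varphi(t))\,dt=\int_Xf+O\big(\|f\|\,2^{-c_2M(Y)}\big).
\]
\end{prop}

The link with the walk is a symmetry of $\varphi$ about each of the times
\[
t_k=\log(1/|\delta_k|)=2^k\log b+m_k\log p .
\]
We have $t_k\asymp2^k$ and
\begin{equation}\label{eq:times}
-\log p\le2t_k-t_{k+1}\le k\log p .
\end{equation}

\begin{lem}\label{lem:fold}
For $k\ge1$ and $t_k\le t\le t_{k+1}$, we have
\[
\varphi(t)=W_k\,\varphi(2t_k-t)\,u(\xi)\,w\,u(\xi')
\]
with $|\xi|\le3e^{t_k-t}$ and $|\xi'|\le2e^{t-t_{k+1}}$. Moreover, there is a constant $C$ such that $\hgt(\varphi(t))\le C^i$ whenever $i\ge1$ and $0\le t\le t_i$.
\end{lem}

\begin{proof}
Write $\delta=\delta_k$, $y=e^{-t}$, and $y'=\delta^2/y=e^{-(2t_k-t)}$. In $G$ we have
\[
\bar u(1/\delta)=u(\delta)\,a(\delta^2)\,w\,u(\delta)\qquad\text{and}\qquad w\,a(y')\,w=a(1/y').
\]
Therefore
\[
W_k\,u(x_{k-1}-\delta)\,a(y')\,w=u(x_k)\,a(\delta^2)\,w\,a(y')\,w=u(x_k)\,a(y).
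\]
On the left, $u(x_{k-1}-\delta)a(y')=\varphi(2t_k-t)u(\xi)$ with $\xi=(x_{k-1}-\delta-\alpha)/y'$. On the right, $u(x_k)a(y)=\varphi(t)u(-\xi')$ with $\xi'=(\alpha-x_k)/y$. The bounds on $\xi$ and $\xi'$ follow from $|\alpha-x_{k-1}|\le2|\delta_k|$ and $|\alpha-x_k|\le2|\delta_{k+1}|$.

Now let $0\le t\le t_i$. If $t_k<t\le t_{k+1}$, then the identity replaces $t$ by a time in $[-\log p,t_k)$. Repeating this until the time is at most $t_1$, we get
\[
\varphi(t)=W_{i-1}^{\epsilon_{i-1}}\cdots W_1^{\epsilon_1}\,g,
\]
where $g$ is a product of at most $i$ elements of a fixed compact subset of $G$. By \eqref{eq:product}, the product of the $W_k$ is an element $\lambda\in\Lambda$ with $|\lambda|\le2i$. The height bound now follows from \eqref{eq:ht}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geodesic}]
We may assume that $Y$ is large and that $\int_Xf=0$. Right multiplication by $w$ is a Lipschitz involution of $X$ that preserves the measure. By splitting $f$ into its even and odd parts and rescaling, we may also assume that $f(gw)=\varsigma f(g)$ for a sign $\varsigma$ and that $\|f\|\le1$.

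For a vertex $v$, put
\[
J(v,Y)=\int_0^Yf(v\varphi(t))\,dt,\qquad J_k(v)=J(v,t_k).
\]
The metric is left-invariant, so for $t_k\le t\le t_{k+1}$ Lemma \ref{lem:fold} gives
\[
f(v\varphi(t))=\varsigma f\big(vW_k\varphi(2t_k-t)\big)+O\big(e^{t_k-t}+e^{t-t_{k+1}}\big),
\]
uniformly in $v$. Integrating, we find for $t_k\le Y\le t_{k+1}$ that
\begin{equation}\label{eq:recursion}
J(v,Y)=J_k(v)+\varsigma J_k(vW_k)-\varsigma J(vW_k,2t_k-Y)+O(1).
\end{equation}

First take $Y=t_{k+1}$. By \eqref{eq:times},
\[
J_{k+1}(v)=J_k(v)+\varsigma J_k(vW_k)+O(k).
\]
Iterating this from $k$ down to $i$ gives
\[
J_k(v)=2^{k-i}\int_0^{t_i}\nu[f,\varphi(t)]\,dt+O\big(i\,2^{k-i}\big),
\]
where $\nu$ is the measure in Proposition \ref{prop:walk}. Suppose that $v$ satisfies \eqref{eq:start} with $m=m_{k-1}$, and that $i\le c_1m$. That proposition and the height bound in Lemma \ref{lem:fold} then give
\[
J_k(v)\ll2^k\big(i\,2^{-i}+C^{2i}2^{-c_1m}\big).
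\]
Taking $i$ to be the integer part of a small multiple of $m$, we obtain a constant $c_3>0$ such that
\begin{equation}\label{eq:complete}
J_k(v)\ll2^{k-c_3m_{k-1}}\qquad\text{whenever \eqref{eq:start} holds.}
\end{equation}

Now let $t_K<Y\le t_{K+1}$, and put $h=\lfloor m_K/10\rfloor$. Apply \eqref{eq:recursion} to $J(o,Y)$, then to the incomplete integral on its right side, and so on, until the upper limit of the incomplete integral is at most $t_{K-h}$. The indices $k$ that are used decrease strictly and lie between $K-h$ and $K$. Each of them produces two terms $\pm J_k(v)$, where $v$ has the form $oW_K^{\epsilon_K}\cdots W_k^{\epsilon_k}$. For these terms $m=m_{k-1}\ge m_K-h-1$, so \eqref{eq:product} gives
\[
d(o,vD^{-m})\le2m_K-m\le m+2h+2\le5m/4
\]
when $K$ is large. Thus \eqref{eq:complete} applies, and
\[
J(o,Y)\ll\sum_{k\le K}2^{k-c_3m_K/2}+h+2^{K-h}.
\]
Since $Y\asymp2^K$, $M(Y)=m_K+O(1)$, and $m_K\le K$, the proposition follows.
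\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

If $\alpha$ were rational, then $\Gamma\varphi(t)$ would eventually leave every compact subset of $X$, contrary to Proposition \ref{prop:geodesic}. So $\alpha$ is irrational. Replacing $\alpha$ by $\{\alpha\}$ does not change $\Gamma\varphi(t)$, and we do so while we treat the continued fraction. In this section $c>0$ is a constant that may decrease from line to line.

We use the classical coding of the geodesic flow \cite[Chapter 9]{EW}, keeping track of the error terms. The lattice of $\varphi(t)$ consists of the vectors $(qe^{-t/2},\eta e^{t/2})$ with $q\in\Z$ and $\eta\in q\alpha+\Z$. Let $\eta_n$ be $q_n\alpha$ minus the numerator of the $n$th convergent, so that $|\eta_n/\eta_{n-1}|=T^n\alpha$. Consider the bases $(q',\eta'),(q,\eta)$ of the lattice of $\varphi(0)$ that satisfy
\[
0<q'<q,\qquad\eta\eta'<0,\qquad|\eta|<|\eta'|.
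\]
By \cite[Theorem 172]{HW}, each such basis is $(q_{n-1},\eta_{n-1}),(q_n,\eta_n)$ for some $n\ge1$. Conversely, every $n\ge2$ gives such a basis.

The matrices
\[
\begin{pmatrix}ye^{-s/2}&-e^{s/2}/(1+xy)\\ e^{-s/2}&xe^{s/2}/(1+xy)\end{pmatrix},\qquad xy>-1,\quad s\in\mathbb R,
\]
form a coordinate chart on $G$. In this chart, the Haar measure that gives $X$ volume $1$ is $3\pi^{-2}(1+xy)^{-2}\,dx\,dy\,ds$. For an interval $I\subset[0,1]$, let $\Omega_I$ be the set where
\[
|x|\in I,\qquad |y|<1,\qquad xy>0,\qquad 0\le s<1,
\]
and let $F_I(g)=\#\{\gamma\in\Gamma:\gamma g\in\Omega_I\}$. Then
\[
\int_XF_I=\frac6{\pi^2}\int_I\int_0^1\frac{dy\,dx}{(1+xy)^2}=\frac{\mu(I)}{2\beta}.
\]

Up to the sign of the first row, the rows of a matrix $\gamma\varphi(t)\in\Omega_I$ come from a basis of the kind just described, with $|x|=T^n\alpha$ and $s=t-2\log q_n$. Each such basis with $T^n\alpha\in I$ is therefore counted by $F_I(\varphi(t))$ exactly for $2\log q_n\le t<2\log q_n+1$. Since $q_{n+2}\ge2q_n$, we get
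\[
\int_0^YF_I(\varphi(t))\,dt=\#\{n\ge0:2\log q_n\le Y,\ T^n\alpha\in I\}+O(1).
\]

The set $\Omega_I$ is a union of two boxes inside a fixed compact part of the chart. So for $0<\epsilon\le1$ there are functions $F^-\le F_I\le F^+$ on $X$ with $\|F^\pm\|\ll1/\epsilon$ and $\int_X(F^+-F^-)\ll\epsilon$, uniformly in $I$. We apply Proposition \ref{prop:geodesic} to $F^\pm$ with $\epsilon=2^{-c_2M(Y)/2}$. This gives
\begin{equation}\label{eq:count}
\#\{n\ge0:2\log q_n\le Y,\ T^n\alpha\in I\}=\frac{Y\mu(I)}{2\beta}+O\big(Y2^{-cM(Y)}\big),
\end{equation}
uniformly in $I$.

Take $Y=2\log q_N$. The case $I=[0,1]$ of \eqref{eq:count} shows first that $Y\asymp N$, so that $M(Y)=M(N)+O(1)$, and then that
\begin{equation}\label{eq:levy}
\frac{\log q_N}N=\beta+O\big(2^{-cM(N)}\big).
\end{equation}
Substituting this into \eqref{eq:count} for general $I$ gives $\Delta_{\rm CF}(N;\alpha)\ll2^{-cM(N)}$.

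Khinchin's law follows from these two estimates. Let $\psi(x)=\log(x\lfloor1/x\rfloor)$. Since $\prod_{0\le n<N}T^n\alpha=|\eta_{N-1}|\asymp1/q_N$, we have
\[
\sum_{n=1}^N\log a_n=\sum_{n=0}^{N-1}\psi(T^n\alpha)+\log q_N+O(1).
\]
We have $\psi(x)\ll x$, and the variation of $\psi$ on $[\epsilon,1]$ is $O(\log(2/\epsilon))$. So partial summation gives
\[
\frac1N\sum_{n=0}^{N-1}\psi(T^n\alpha)=\int\psi\,d\mu+O\big(\epsilon+\Delta_{\rm CF}(N;\alpha)\log(2/\epsilon)\big).
\]
Here $\int\psi\,d\mu=\log K_0-\beta$. Taking $\epsilon=2^{-cM(N)}$ and using \eqref{eq:levy}, we obtain the bound for the last quantity in \eqref{eq:three}.

It remains to treat the base $b$ expansion, under the extra hypothesis of the theorem. This is the usual argument for Stoneham numbers. Let $k$ be large, and write $b^{2^k}x_k=B/p^\ell$ in lowest terms, so that $m_k/2\le\ell\le m_k$. For all but at most $k$ of the integers $n$ with $2^k\le n<2^{k+1}$, we have
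\[
\left|b^n\alpha-\frac{B\,b^{n-2^k}}{p^\ell}\right|\le2\,b^{n-2^{k+1}}\le2^{1-k}.
\]
Modulo $1$, the sequence $Bb^{n-2^k}/p^\ell$ is periodic. Its period is at most $p^{m_k}$, which is $O(2^{k/2})$ under either (A) or (B).

Let $p^{\ell_0}$ be the exact power of $p$ that divides $b^{2(p-1)}-1$. The powers of $b$ modulo $p^\ell$ include every residue that is $1$ modulo $p^{\ell_0}$. So the points of one period form a set that is invariant under translation by $p^{\ell_0-\ell}$, and this set has discrepancy $O(p^{-\ell})$.

It follows that, on any initial segment of the range $2^k\le n<2^{k+1}$, the number of $n$ with $\{b^n\alpha\}\in I$ differs from $|I|$ times the length of the segment by
\[
O\big(2^kp^{-\ell}+2^{k/2}\big)=O\big(2^{k-m_k/2}\big).
\]
The exponent $k-m_k/2$ increases by at least $1/2$ at each step. Summing over $k\le\log_2N$ therefore gives $\Delta_b(N;\alpha)\ll2^{-M(N)/2}$, which finishes the proof.

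\section{Proof of Corollary \ref{cor:mahler}}\label{sec:mahler}

Take $p=2$, $e_k=1$, and $m_k=\lfloor k/L\rfloor$. Then (A) holds, and $2^{-cM(N)}\ll N^{-c/L}$. Only the condition on the denominators of the partial sums needs to be checked.

Let $m=m_k\ge1$, and let $t$ be the number of $i\le k$ with $m_i=m$, so that $1\le t\le L_m$. Since $b$ is odd and $m_i\le i$, we have $b^{2^i}\equiv1\pmod{2^{m_i}}$. Hence, in $\Z[1/b]$,
\begin{equation}\label{eq:numerator}
2^mx_k\equiv\sum_{i=1}^k2^{m-m_i}\equiv t+\sum_{j=0}^{m-1}2^{m-j}L_j\pmod{2^m}.
\end{equation}
With $L_j=L$, the right side is congruent to $t-2L$, a nonzero integer of absolute value less than $2L$. So the exponent of $2$ in the denominator of $x_k$ is $m-O(1)$, and Theorem \ref{thm:main} applies in full.

\section{Proof of Corollary \ref{cor:explicit}}

For the first series, $m_k=\lfloor\sqrt k\rfloor$ and $L_j=2j+1$, so (A) holds. The congruence \eqref{eq:numerator} is still valid, and
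\[
\sum_{j=0}^{m-1}2^{m-j}(2j+1)=6\cdot2^m-4m-6.
\]
Thus $2^mx_k\equiv t-4m-6\pmod{2^m}$, where $1\le t\le2m+1$. The integer $t-4m-6$ is nonzero and is $O(m)$. So the exponent of $2$ in the denominator of $x_k$ is $m-O(\log m)$, which is at least $m/2$ for large $k$.

For the second series, $m_k=\lfloor\log_2k\rfloor$ for $k\ge1$, and $L_j=2^j$ for $j\ge1$. So (B) holds. We have $p\nmid b$ and $b^{2^i}\equiv1\pmod p$ for all $i\ge1$. Therefore, with $m=m_k$,
\[
p^mx_k\equiv\sum_{2^m\le i\le k}e_i\pmod p.
\]
The signs in each block run $+,+,-,+,-,\dots$, so the sum on the right is $1$ or $2$. As $p$ is odd, $p^m$ divides the denominator of $x_k$.

In both cases Theorem \ref{thm:main} applies in full, and its error terms tend to $0$.

\end{document}
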